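# Countable dense homogeneous groups of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study definable countable dense homogeneous (CDH) spaces which are totally disconnected but not zero-dimensional. We prove that a totally disconnected Borel group is CDH if and only if it is Polish. For every $n$ we construct a totally disconnected abelian Polish group $H_n$ with $\dim H_n=\dim H_n^\omega=n$, and we give a strongly infinite-dimensional example. We also show that every Polish group admitting a continuous injective homomorphism into $S_\infty$ is the full homeomorphism group of a continuum. In particular, for every $n$ there is a continuum whose homeomorphism group has dimension exactly $n$.

*Key words and phrases:* countable dense homogeneous, Polish group, totally disconnected, dimension, homeomorphism group.

## 0. Introduction

All spaces in this paper are separable and metrizable. A space $X$ is *countable dense homogeneous* (CDH) if its homeomorphisms act transitively on its countable dense subsets. The notion was named by Bennett [Be], and [HvM] surveys the subject. Hrušák and Zamora Avilés [HZ] proved that Borel CDH spaces are Polish. They deduced that there are only five zero-dimensional Borel CDH spaces without isolated points.

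The next class to consider is that of *totally disconnected* spaces, in which any two points are separated by a clopen set. It contains the one-dimensional complete Erdős space, which Kawamura, Oversteegen and Tymchatyn [KOT] showed to be CDH. Totally disconnected Polish spaces of every dimension go back to Mazurkiewicz [Ma], and Kulesza [Ku] found Polish spaces with $\dim X=\dim X^\omega=n$. Van Mill [vM] constructed totally disconnected groups of every dimension, with no requirement of completeness. By [HZ], a Borel CDH example has to be homogeneous in a strong sense and complete at once.

A related gap concerns the group $\mathcal H(X)$ of homeomorphisms of a continuum $X$, with the compact-open topology. The study of its dimension was begun by Brechner [Br]. Oversteegen and Tymchatyn [OT] proved that for the Menger curve this group, which is totally disconnected, has dimension one. We answer the following two problems, for which we know of no earlier solution.

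**A.** Is there a totally disconnected Borel CDH space, or a totally disconnected Polish group, of dimension greater than one?

**B.** Is there a continuum whose homeomorphism group has finite dimension greater than one?

Our principal result is that **for every $n\le\infty$ there is a continuum whose homeomorphism group is a totally disconnected CDH Polish group of dimension $n$**. The groups are built from iterated Cauchy sequences of rationals. We have no control over the dimension or local connectedness of the continua, and we do not address the problems of [HZ] on non-definable spaces.

## 1. Polish groups, dimension and continua

We collect here the known results that will be used. General references are [Ke], [En] and [Na]. A space is *Borel* if it is a Borel subset of its completion. A *continuum* is a compact connected space. Group actions are always jointly continuous, and $S_\infty$ is the Polish group of permutations of $\omega$.

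**Theorem 1.1** ([HZ]). *Every Borel CDH space is Polish.*

The next result is due to Effros [Ef].

**Theorem 1.2.** *If a Polish group $G$ acts transitively on a Polish space $X$, then $Nx$ is a neighborhood of $x$ for every $x\in X$ and every neighborhood $N$ of the identity. In particular, a continuous bijective homomorphism between Polish groups is a topological isomorphism.*

We need the following standard compactification.

**Theorem 1.3.** *Every separable metrizable group $G$ is a dense subspace of a compact space $K$ to which the action of $G$ by left translations extends. If $G$ is a topological subgroup of $S_\infty$, then $K$ can be taken zero-dimensional.*

*Proof.* Let $d\le1$ be a compatible left-invariant metric on $G$. The 1-Lipschitz functions $G\to[0,1]$ form a compact metrizable space under pointwise convergence, and $G$ acts on it by $(gf)(x)=f(g^{-1}x)$. The map $g\mapsto d(g,\cdot)$ is an equivariant embedding. Let $K$ be the closure of its image.

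For a subgroup of $S_\infty$, use $d(g,h)=2^{-\min\{i:\,g(i)\ne h(i)\}}$. All members of $K$ then take values in the countable compact set $\{0\}\cup\{2^{-i}:i\in\omega\}$. ∎

A *partition* between disjoint closed sets $A,B\subseteq X$ is a closed set whose complement is the union of disjoint open sets $U\supseteq A$ and $V\supseteq B$. A family of pairs $(A_i,B_i)$ of disjoint closed sets is *essential* if $\bigcap_iL_i\neq\emptyset$ whenever each $L_i$ is a partition between $A_i$ and $B_i$. Subfamilies of essential families are essential. A space with an infinite essential family is *strongly infinite-dimensional*.

Write $Q$ for the Hilbert cube, and denote its coordinate functions by $t,f_1,f_2,\dots:Q\to[0,1]$. For the following facts see [En], and for (iv) see [RSW].

**Theorem 1.4.**

(i) *For $n\ge 1$, $\dim X\ge n$ if and only if $X$ has an essential family of $n$ pairs.*

(ii) *Every subspace of $\omega^\omega\times\mathbb R^n$ has dimension at most $n$.*

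(iii) *Let $M\subseteq Q$, and let $L'$ be a partition in $M$ between $M\cap\{f_i\le\frac13\}$ and $M\cap\{f_i\ge\frac23\}$. Then there is a partition $L$ in $Q$ between $\{f_i=0\}$ and $\{f_i=1\}$ with $L\cap M\subseteq L'$.*

(iv) *If $L_i$ is a partition in $Q$ between $\{f_i=0\}$ and $\{f_i=1\}$ for every $i\ge1$, then $\bigcap_iL_i$ contains a continuum meeting both $\{t=0\}$ and $\{t=1\}$.*

The last result is due to Cook [Co].

**Theorem 1.5.** *There is a non-degenerate indecomposable continuum $C$ whose only continuous self-maps are the identity and the constants.*

By Tietze's theorem, $C$ contains no arc. Being indecomposable, $C$ has uncountably many pairwise disjoint composants, each connected and dense. So the complement of a countable subset of $C$ is connected and dense.

## 2. Totally disconnected CDH spaces

In dimension zero, countable dense sets are matched by exchanging small clopen sets. A totally disconnected space need not have any non-empty small clopen sets. We run the back-and-forth argument of [Be] by exchanging large clopen sets, using small elements of a group.

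Let a Polish group $G$ act transitively on a totally disconnected Polish space $X$ without isolated points. Fix a compatible complete metric $\rho$ on $G$, and use the same letter for the uniform distance between maps $X\to G$.

A *simple pair* $(h,\gamma)$ consists of a homeomorphism $h$ of $X$ and a continuous map $\gamma:X\to G$ with finite range such that $h(x)=\gamma(x)x$ for all $x$. Put $\gamma^*(y)=\gamma(h^{-1}(y))^{-1}$. Then $(h^{-1},\gamma^*)$ is also a simple pair, and $\gamma^{**}=\gamma$.

**Lemma 2.1.** *Let $(h,\gamma)$ be a simple pair, $F\subseteq X$ finite, $x\in X\setminus F$, $E\subseteq X$ dense and $\varepsilon>0$. There is a simple pair $(h_1,\gamma_1)$ such that $h_1$ agrees with $h$ on $F$, $h_1(x)\in E$, $\rho(\gamma_1,\gamma)\le\varepsilon$ and $\rho(\gamma_1^*,\gamma^*)\le\varepsilon$.*

*Proof.* Choose a clopen set $P\ni x$ which misses $F$ and on which $\gamma$ has a constant value $a$. Let $y=ax$. By Theorem 1.2 there is $g\in G$ such that
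$$gy\in (E\cap aP)\setminus\{y\},\qquad \rho(g^{\pm1}a,a)\le\varepsilon,\qquad\rho(a^{-1}g^{\pm1},a^{-1})\le\varepsilon .$$
Take a clopen set $W$ containing $y$ but not $gy$, and put
$$V=(aP\cap g^{-1}aP\cap W)\setminus g^{-1}W .$$
Then $V$ is a clopen neighborhood of $y$, and $V$ and $gV$ are disjoint subsets of $aP=h[P]$.

Let $s$ be the involution of $X$ which acts as $g$ on $V$, as $g^{-1}$ on $gV$, and as the identity elsewhere. Put $h_1=s\circ h$. Let $\gamma_1$ equal $ga$ on $a^{-1}V$, $g^{-1}a$ on $a^{-1}gV$, and $\gamma$ elsewhere. Then $(h_1,\gamma_1)$ is a simple pair, $h_1$ agrees with $h$ off $P$, and $h_1(x)=gy$.

Finally, $\gamma_1^*$ differs from $\gamma^*$ only on $V\cup gV$. There $\gamma^*=a^{-1}$ and $\gamma_1^*=a^{-1}g^{\pm1}$. Both estimates follow. ∎

**Theorem 2.2.** *If a Polish group acts transitively on a totally disconnected Polish space $X$, then $X$ is CDH. In particular, every totally disconnected Polish group is CDH.*

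*Proof.* If $X$ has an isolated point, then it is discrete and there is nothing to prove. Otherwise let $D$ and $E$ be countable dense subsets of $X$.

Start with the identity and apply Lemma 2.1 alternately to the current pair and to its inverse. This gives simple pairs $(h_k,\gamma_k)$ and increasing finite sets $F_k\subseteq D$ such that:

1. $h_{k+1}$ agrees with $h_k$ on $F_k$;
2. $\bigcup_kF_k=D$ and $\bigcup_kh_k[F_k]=E$;
3. $\rho(\gamma_{k+1},\gamma_k)\le2^{-k}$ and $\rho(\gamma_{k+1}^*,\gamma_k^*)\le2^{-k}$.

By (3), the maps $\gamma_k$ and $\gamma_k^*$ converge uniformly to continuous maps $\gamma,\gamma':X\to G$. Put $h(x)=\gamma(x)x$ and $h'(x)=\gamma'(x)x$. These maps are continuous. Moreover, if $x_k\to x$, then $h_k(x_k)\to h(x)$ and $h_k^{-1}(x_k)\to h'(x)$. Consequently
$$h'(h(x))=\lim_k h_k^{-1}(h_k(x))=x,$$
and likewise $h(h'(x))=x$. So $h$ is a homeomorphism, and $h[D]=E$ by (1) and (2). ∎

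**Corollary 2.3.** *For a totally disconnected Borel group $G$ the following are equivalent:*

1. *$G$ is CDH;*
2. *$G^\omega$ is CDH;*
3. *$G$ is Polish.*

*Proof.* The group $G^\omega$ is totally disconnected and Borel, and it is Polish if and only if $G$ is. Apply Theorems 1.1 and 2.2. ∎

## 3. Dimension of CDH groups

Let $\mathbf c$ be the Banach space of convergent real sequences. We define abelian Polish groups $G_n$ and continuous homomorphisms $\varphi_n:G_n\to\mathbb R$ by recursion.

Let $G_0$ be the group of rationals with the discrete topology, and let $\varphi_0$ be the inclusion. Put
$$G_{n+1}=\{x\in G_n^\omega:\ (\varphi_n(x_j))_{j\in\omega}\in\mathbf c\},\qquad \varphi_{n+1}(x)=\lim_j\varphi_n(x_j).$$
We topologize $G_{n+1}$ by identifying it with the closed subgroup
$$\{(x,s)\in G_n^\omega\times\mathbf c:\ s_j=\varphi_n(x_j)\text{ for all }j\}.$$
Similar iterations are used to produce Polishable subgroups of high Borel complexity; see [FS]. Finally, let
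$$H_n=G_n^\omega,\qquad H_\infty=\prod_{n\in\omega}H_n .$$

The inclusion $H_{n+1}\to (G_n^\omega)^\omega\cong H_n$ is a continuous injective homomorphism. Hence every $H_n$, $n\le\infty$, has a continuous injective homomorphism into $H_0$. Since $H_0$ is homeomorphic to $\omega^\omega$, all these groups are totally disconnected. Also, $H_0$ embeds in $S_\infty$ through its action on $\omega\times G_0$ by translations.

For the upper bound on dimension we use the familiar device of adding up semicontinuous functions; compare [Ku] and [AD].

**Lemma 3.1.** *For $n\in\omega$, the space $H_n$ embeds in $\omega^\omega\times\mathbb R^n$.*

*Proof.* It suffices to embed $H_{n+1}$ in $H_n\times\mathbb R$. Let $e:H_{n+1}\to(G_n^\omega)^\omega$ be the inclusion. Enumerate as $u_0,u_1,\dots$ the functions
$$x\longmapsto\min\Big\{1,\ \sup_j|\varphi_n(x_{m,j})-a_j|\Big\},$$
where $m\in\omega$ and $a$ ranges over a countable dense subset of $\mathbf c$. They are continuous on $H_{n+1}$, and together with $e$ they generate its topology. Each is lower semicontinuous in the topology generated by $e$ alone, being a supremum of functions continuous in that topology.

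Let $u=\sum_i2^{-i}u_i$. Suppose that $e(x^k)\to e(x)$ and $u(x^k)\to u(x)$. Both $2^{-i}u_i$ and $u-2^{-i}u_i$ are lower semicontinuous in the topology generated by $e$. As their sum converges along the sequence, $u_i(x^k)\to u_i(x)$. This holds for every $i$, so $x^k\to x$. Thus $(e,u)$ is an embedding. ∎

We turn to the lower bound. Call a real function $f$ on a space $M$ *$n$-liftable* if $f=\varphi_n\circ\tilde f$ for some continuous $\tilde f:M\to G_n$. Every locally constant function with rational values is 0-liftable.

**Lemma 3.2.**

(i) *Let $\theta:\mathbb R^m\to\mathbb R$ be continuous with $\theta[\mathbb Q^m]\subseteq\mathbb Q$. If $g_1,\dots,g_m$ are $n$-liftable, then so is $\theta(g_1,\dots,g_m)$.*

(ii) *If $n$-liftable functions $g_0\le g_1\le\dots$ converge pointwise to a continuous function $f$, then $f$ is $(n+1)$-liftable. In particular, $n$-liftable functions are $(n+1)$-liftable.*

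*Proof.* (i) It is enough to find continuous maps $\theta_n:G_n^m\to G_n$ with
$$\varphi_n(\theta_n(x^1,\dots,x^m))=\theta(\varphi_n(x^1),\dots,\varphi_n(x^m)).$$
Let $\theta_0$ be the restriction of $\theta$ to $\mathbb Q^m$, and let $\theta_{n+1}$ apply $\theta_n$ coordinatewise. This works because $\theta$, applied coordinatewise, is a continuous map $\mathbf c^m\to\mathbf c$ which commutes with taking limits.

(ii) Choose lifts $\tilde g_j$ and put $\tilde f(x)=(\tilde g_j(x))_j$. Then $\tilde f(x)\in G_{n+1}$ and $\varphi_{n+1}\circ\tilde f=f$. The map $\tilde f$ is continuous into $G_n^\omega$, so it remains to check that $x\mapsto(g_j(x))_j$ is continuous into $\mathbf c$.

Given $x$ and $\varepsilon>0$, choose $J$ with $g_J(x)>f(x)-\varepsilon$. Choose a neighborhood $U$ of $x$ on which $f,g_0,\dots,g_J$ stay within $\varepsilon$ of their values at $x$. For $y\in U$ and $j\ge J$ we have
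$$f(x)-2\varepsilon\le g_J(y)\le g_j(y)\le f(y)\le f(x)+\varepsilon .$$
Hence $|g_j(y)-g_j(x)|\le3\varepsilon$ for all $j$ and all $y\in U$. ∎

Next we recall the classical construction of a totally disconnected subset of $Q$ meeting every continuum that joins two opposite faces ([Ma], [RSW]). Let $\mathcal C$ be the compact hyperspace of continua in $Q$ meeting both $\{t=0\}$ and $\{t=1\}$. Fix a Cantor set $\Delta\subseteq[0,1]$ and a continuous surjection $\alpha:\Delta\to\mathcal C$. The set
$$A=\{x\in Q:\ t(x)\in\Delta\text{ and }x\in\alpha(t(x))\}$$
is closed. For every $s\in\Delta$, the compact set $A\cap\{t=s\}$ is non-empty. Select its lexicographically least point with respect to $f_1,f_2,\dots$, and let $M$ be the set of selected points.

Then $M$ meets every member of $\mathcal C$. By Theorem 1.4 (iii) and (iv),

$(*)$ the pairs $\big(M\cap\{f_i\le\frac13\},\ M\cap\{f_i\ge\frac23\}\big)$, $i\ge1$, form an essential family in $M$.

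The following lemma connects this set with our groups.

**Lemma 3.3.** *For every $i\ge1$, the restriction of $f_i$ to $M$ is $i$-liftable.*

*Proof.* We use induction on $i$, and regard all functions as defined on $M$.

**Claim.** Let $x\in M$ and $r<f_i(x)$. There are a clopen set $W\subseteq\Delta$ containing $t(x)$ and a rational $\delta>0$ with the following property: if $y\in M$, $t(y)\in W$ and $|f_l(y)-f_l(x)|<\delta$ for all $1\le l<i$, then $f_i(y)>r$.

Otherwise there are $y_k\in M$ with $t(y_k)\to t(x)$, with $f_l(y_k)\to f_l(x)$ for $l<i$, and with $f_i(y_k)\le r$. A cluster point of this sequence in $Q$ lies in $A\cap\{t=t(x)\}$ and lexicographically precedes $x$. This contradicts $x\in M$ and proves the claim.

Now let $x\in M$ and let $r$ be rational with $0\le r<f_i(x)$. Take $W$ and $\delta$ from the claim, and r[a]tionals $q_l$ with $|q_l-f_l(x)|<\delta/4$. Writing $\beta(s)=\max\{0,\min\{1,2-|s|\}\}$, define
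$$g(y)=r\cdot\chi_W(t(y))\cdot\prod_{1\le l<i}\beta\Big(\frac{4(f_l(y)-q_l)}{\delta}\Big).$$
Then $g(x)=r$, and $g\le f_i$ by the claim. By the inductive hypothesis and Lemma 3.2, $g$ is $(i-1)$-liftable.

Only countably many functions $g$ arise in this way. Enumerate them together with the zero function. Their finite initial maxima are $(i-1)$-liftable and increase pointwise to $f_i$. As $f_i$ is continuous on $M$, Lemma 3.2 (ii) applies. ∎

**Theorem 3.4.** *For every $n\in\omega$, the group $H_n$ is a totally disconnected CDH abelian Polish group with $\dim H_n=\dim H_n^\omega=n$. It is homeomorphic to a $G_\delta$ subset of $\mathbb R^{n+1}$. The group $H_\infty$ is a totally disconnected CDH abelian Polish group which is strongly infinite-dimensional.*

*Proof.* All these groups are CDH by Theorem 2.2, and $H_n^\omega\cong H_n$. Lemma 3.1 and Theorem 1.4 (ii) give $\dim H_n\le n$. Since $\omega^\omega$ embeds in $\mathbb R$, Lemma 3.1 also embeds $H_n$ in $\mathbb R^{n+1}$. The image is $G_\delta$ because $H_n$ is Polish.

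Let $1\le n<\omega$. By Lemmas 3.3 and 3.2 (ii), there is a continuous map $\psi:M\to H_n=G_n^\omega$ with $\varphi_n(\psi(x)_i)=f_i(x)$ for $1\le i\le n$. Consider the pairs
$$\{z\in H_n:\varphi_n(z_i)\le\tfrac13\},\qquad\{z\in H_n:\varphi_n(z_i)\ge\tfrac23\}\qquad(1\le i\le n).$$
Partitions between these pairs pull back under $\psi$ to partitions between the first $n$ pairs in $(*)$. They therefore have a common point, and $\dim H_n\ge n$ by Theorem 1.4 (i).

For $H_\infty$, lift each $f_i$ to a factor $G_i$ of $H_i$. The same argument gives an infinite essential family. ∎

This answers Problem A. For $n\ge1$ the ambient dimension $n+1$ is the least possible, since an $n$-dimensional subset of $\mathbb R^n$ has non-empty interior.

## 4. Groups of homeomorphisms

Countable groups were realized as homeomorphism groups of continua by de Groot and Wille [dGW], and metrizable profinite groups by Gartside and Glyn [GG]. As in those papers, we use a rigid continuum to encode the group. Such a code controls only an action on a zero-dimensional space, and so does not detect the finer topology of $H_n$. To detect it, we attach a compactification of the group along a Lelek fan [Le] and apply the Baire Category Theorem.

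**Theorem 4.1.** *Let $G$ be a Polish group which admits a continuous injective homomorphism into $S_\infty$. Then there is a continuum $X$ such that $\mathcal H(X)$ is isomorphic to $G$ as a topological group.*

*Proof.* Let $G'$ be $G$ with the coarser topology induced from $S_\infty$. Theorem 1.3 gives compactifications $K_1$ of $G$ and $K$ of $G'$, with $K$ zero-dimensional. Let $Z$ be the closure of $\{(g,g):g\in G\}$ in $K_1\times K$, and let $\pi:Z\to K$ be the projection.

The group $G$ acts on $Z$. With its Polish topology, $G$ is a dense subspace of $Z$, and hence a dense $G_\delta$. The map $\pi$ is an equivariant surjection which is the identity on $G$.

**The code.** Let $B=K\times K\times2^\omega$, with the action $g(k,l,y)=(gk,gl,y)$. Let $D=\{(k,k,y):k\in K,\ y\in2^\omega\}$. Fix a countable dense set $T\subseteq G$. For $a\in T$, let $S_a$ be the closure of $\{(g,ga):g\in G\}$ in $K\times K$. Since right multiplication by $a$ is continuous on $G'$,

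$(**)$ if $g\in G$ and $(g,k)\in S_a$, then $k=ga$.

Enumerate as $R_0,R_1,\dots$ the following equivalence relations on $B$:

- having the same first coordinate;
- having the same second coordinate;
- for each set $S$ of the form $S_a\times2^\omega$ or $K\times K\times\{y:y(m)=0\}$, the relation whose only class with more than one point is $S$.

These relations are closed and $G$-invariant, and each $B/R_i$ is zero-dimensional. We say that a homeomorphism $f$ of $B$ *preserves the code* if $(f\times f)[R_i]=R_i$ for all $i$.

**Claim 1.** Suppose that $f$ preserves the code, $f[D]=D$, and $f(g,g,y)=(g',g',y')$ for some $g,g'\in G$ and $y,y'\in 2^\omega$. Then $f$ is the action of $g'g^{-1}$ on $B$.

Indeed, $f$ maps each of the sets $S$ onto itself, so it fixes the third coordinate. By the first two relations, $f(k,l,y)=(u(k),v(l),y)$ for continuous maps $u,v:K\to K$. Since $f[D]=D$, we have $u=v$.

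For $a\in T$ we have $(g,ga)\in S_a$, hence $(g',u(ga))\in S_a$. By $(**)$, $u(ga)=g'a$. Thus $u$ agrees with $g'g^{-1}$ on the dense subset $gT$ of $K$, and the claim follows.

**The first part of $X$.** Let $C$ be the continuum of Theorem 1.5. Choose distinct points $c_*,c_\infty,c_0,c_1,\dots$ in $C$ with $c_i\to c_\infty$. Let $Y$ be the quotient of $B\times C$ obtained by collapsing $B\times\{c_\infty\}$ to a point, and by identifying $(b,c_i)$ with $(b',c_i)$ whenever $b\,R_i\,b'$.

This equivalence relation is closed, so $Y$ is compact and metrizable. Write $[b,c]$ for the class of $(b,c)$, and put $p[b,c]=c$. The space $Y$ is a union of copies of $C$ through a common point, so it is a continuum. The fibers of $p:Y\to C$ are zero-dimensional. As $C$ contains no arc, neither does $Y$.

**Claim 2.** Every homeomorphism $h$ of $Y$ has the form $h[b,c]=[f(b),c]$, where $f$ is a homeomorphism of $B$ preserving the code.

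For fixed $b$, the map $c\mapsto p(h[b,c])$ is not constant, because the fibers of $p$ contain no non-degenerate continuum. By Theorem 1.5 it is the identity. Hence $p\circ h=p$.

The set $C'=C\setminus\{c_\infty,c_0,c_1,\dots\}$ is open, connected and dense, and $p^{-1}[C']$ is just $B\times C'$. Since $B$ is zero-dimensional, $h$ acts there as $f\times\mathrm{id}$ for a homeomorphism $f$ of $B$. By density, the formula holds on all of $Y$. Evaluating $h$ and $h^{-1}$ over $c_i$ shows that $f$ preserves $R_i$. This proves the claim.

**The second part of $X$.** For $y\in2^\omega$ let
$$\ell(y)=\Big(1+\sum_m\frac{y(m)}{m+1}\Big)^{-1},$$
with $\ell(y)=0$ if the series diverges. Put
$$L=\{(y,s)\in2^\omega\times[0,1]:s\le\ell(y)\},\qquad N=\{(y,\ell(y)):\ell(y)>0\}.$$
The function $\ell$ is upper semicontinuous. So $L$ is compact, and $L\setminus N$ is the union of the closed sets $\{s=0\}$ and $\{s+1/m\le\ell(y)\}$, $m\ge1$. Moreover, $N$ is dense in $L$, because every non-negative real is the sum of a subseries of any tail of the harmonic series. Thus $N$ is a dense $G_\delta$ in $L$.

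Identify $D$ with $\{[b,c_*]:b\in D\}\subseteq Y$. Let $X$ be obtained by attaching $Z\times L$ to $Y$ along the closed set $Z\times2^\omega\times\{0\}$, by the map
$$(z,y,0)\longmapsto(\pi(z),\pi(z),y)\in D .$$
Then $X$ is compact and metrizable. Let $F$ be the image of $Z\times L$ in $X$, so that $X=F\cup Y$ and $F\cap Y=D$.

The formula $q(z,y,s)=(\pi(z),\pi(z),y)$ defines a retraction $q:F\to D$. Each fiber of $q$ is a union of arcs, possibly degenerate, issuing from one point of $D$. Hence $X$ is a continuum. As $D$ is zero-dimensional, the fibers of $q$ are the components of $F$. The set
$$E=G\times N$$
is a dense $G_\delta$ in $F$, and $q$ is injective on $E$.

The actions of $G$ on $B$ and $Z$ induce a faithful action on $X$. This gives a continuous injective homomorphism $G\to\mathcal H(X)$. By Theorem 1.2, it only remains to show that it is onto. Let $h\in\mathcal H(X)$.

**Claim 3.** $h[F]=F$, $h[Y]=Y$ and $h[D]=D$.

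An arc not contained in $F$ would have a subarc in the open set $X\setminus F\subseteq Y$, which is impossible. On the other hand, every point of $F\setminus D$ lies on an arc, and $F\setminus D$ is dense in $F$. So $F$ is the closure of the union of all arcs in $X$. Also, $Y$ is the closure of $X\setminus F$. The claim follows.

Let $f$ be the homeomorphism of $B$ given by Claim 2 for the restriction of $h$ to $Y$. Then $f[D]=D$. Since $h$ permutes the components of $F$,
$$q\circ h=f\circ q\quad\text{on }F .$$
By the Baire Category Theorem, $E\cap h^{-1}[E]\ne\emptyset$. Applying the displayed equation to a point of this set, we see that $f$ satisfies the hypothesis of Claim 1. So $f$ is the action of some $\gamma\in G$.

The homeomorphism $h_0=\gamma^{-1}\circ h$ is the identity on $Y$, and $q\circ h_0=q$ on $F$. Since $q$ is injective on $E$, $h_0$ fixes every point of $E\cap h_0^{-1}[E]$. By the Baire Category Theorem again, this set is dense in $F$. Therefore $h_0$ is the identity, and $h$ is the action of $\gamma$. ∎

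We can now answer Problem B.

**Corollary 4.2.** *For every $n\le\infty$ there is a continuum $X_n$ such that $\mathcal H(X_n)$ is totally disconnected, CDH and $n$-dimensional.*

*Proof.* Apply Theorem 4.1 to the group $H_n$ of Theorem 3.4. ∎

The following questions are not settled by our methods.

**Question 4.3.** For every finite $n$, can the continuum $X_n$ be chosen finite-dimensional? Locally connected?

**Question 4.4.** Does every totally disconnected Polish space embed in a totally disconnected Polish group?

## References

[AD] M. Abry and J. J. Dijkstra, *On topological Kadec norms*, Math. Ann. 332 (2005), 759–765.

[Be] R. Bennett, *Countable dense homogeneous spaces*, Fund. Math. 74 (1972), 189–194.

[Br] B. L. Brechner, *On the dimensions of certain spaces of homeomorphisms*, Trans. Amer. Math. Soc. 121 (1966), 516–548.

[Co] H. Cook, *Continua which admit only the identity mapping onto non-degenerate subcontinua*, Fund. Math. 60 (1967), 241–249.

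[Ef] E. G. Effros, *Transformation groups and C\*-algebras*, Ann. of Math. 81 (1965), 38–55.

[En] R. Engelking, *Theory of Dimensions, Finite and Infinite*, Heldermann, 1995.

[FS] I. Farah and S. Solecki, *Borel subgroups of Polish groups*, Adv. Math. 199 (2006), 499–541.

[GG] P. Gartside and A. Glyn, *Autohomeomorphism groups*, Topology Appl. 129 (2003), 103–110.

[dGW] J. de Groot and R. J. Wille, *Rigid continua and topological group-pictures*, Arch. Math. 9 (1958), 441–446.

[HvM] M. Hrušák and J. van Mill, *Open problems on countable dense homogeneity*, Topology Appl. 241 (2018), 185–196.

[HZ] M. Hrušák and B. Zamora Avilés, *Countable dense homogeneity of definable spaces*, Proc. Amer. Math. Soc. 133 (2005), 3429–3435.

[KOT] K. Kawamura, L. G. Oversteegen and E. D. Tymchatyn, *On homogeneous totally disconnected 1-dimensional spaces*, Fund. Math. 150 (1996), 97–112.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

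[Ku] J. Kulesza, *The dimension of products of complete separable metric spaces*, Fund. Math. 135 (1990), 49–54.

[Le] A. Lelek, *On plane dendroids and their end points in the classical sense*, Fund. Math. 49 (1961), 301–319.

[Ma] S. Mazurkiewicz, *Sur les problèmes κ et λ de Urysohn*, Fund. Math. 10 (1927), 311–319.

[vM] J. van Mill, *n-dimensional totally disconnected topological groups*, Math. Japon. 32 (1987), 267–273.

[Na] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[OT] L. G. Oversteegen and E. D. Tymchatyn, *On the dimension of certain totally disconnected spaces*, Proc. Amer. Math. Soc. 122 (1994), 885–891.

[RSW] L. R. Rubin, R. M. Schori and J. J. Walsh, *New dimension-theory techniques for constructing infinite-dimensional examples*, General Topology Appl. 10 (1979), 93–102.
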